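\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sep}{{\rm sep}}
\newcommand{\red}{{\rm red}}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\rR}{{\rm R}}
\newcommand{\Aut}{\mathbf{Aut}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Sym}{\operatorname{Sym}}
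\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}

\title[Rationality of forms of parabolic varieties]{Rationality of forms of parabolic varieties\\ in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a variety over a field $k$ of characteristic $p>0$ which becomes, over an algebraic closure, the quotient of a semisimple group by a parabolic subgroup scheme. We prove that $X$ is rational, and even uniformly rational, as soon as it has a $k$-rational point, and we give a criterion for such a point to exist. No group action over $k$ is assumed. Brion, Maccan and Srimathy showed that a homogeneous such $X$ with a rational point is covered by affine spaces if $p\geq 3$. We extend this to all forms, and we show that it is false for $p=2$: every octonion division algebra gives a rational homogeneous fivefold which contains no open affine space. As a result, we determine exactly the semisimple groups for which their theorem holds.
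\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the rationality of complete homogeneous varieties, and of their forms, over a field $k$ of characteristic $p>0$. As in \cite{BMS}, a \emph{twisted parabolic variety} is a complete variety that is homogeneous under a semisimple $k$-group $G$. It is a \emph{parabolic variety} if it has a $k$-rational point, and a \emph{flag variety} if in addition the stabilizers are smooth. We consider a wider class.

\begin{definition}
A $k$-variety $X$ is \emph{geometrically parabolic} if $X_{\bar k}$ is isomorphic to a parabolic variety.
\end{definition}

For example, let $t\in k\setminus k^p$, and consider the variety
\begin{equation}\label{eqn:form}
X_t:=\{(x,\ell)\ :\ x\in\bP^3,\ \ \ell\subset\bP^3 \text{ an $\omega_t$-isotropic line},\ \ (x_1^p:\cdots:x_4^p)\in\ell\},
\end{equation}
where $\omega_t:=x_1\wedge x_2+t\,x_3\wedge x_4$. It becomes homogeneous over $k(t^{1/p})$, but it is homogeneous under no smooth $k$-group (Example \ref{ex:form}).

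\smallskip

Over an algebraically closed field, parabolic varieties were classified by Wenzel \cite{We} for $p\geq5$ and by Maccan \cite{Ma1,Ma2} for $p=2,3$. Over an arbitrary field, flag varieties are covered by open affine spaces, by work of Borel and Tits \cite{BT}. Brion, Maccan and Srimathy proved the same for all parabolic varieties when $p\geq3$ \cite[Theorem 5.14]{BMS}. They remark that this extends to $p=2$ for groups with no factor of type $G_2$ \cite[Remark 5.15]{BMS}, and they ask which twisted parabolic varieties have a rational point.

The case of $G_2$ in characteristic two turns out to behave differently. To an octonion algebra $C$ in that characteristic we attach a fivefold $\Sigma_C$, which is a form of the exotic homogeneous variety found in \cite{Ma1}; see Section \ref{sec:oct}. We call a $k$-variety \emph{octonionic} if it is a Weil restriction $\rR_{K/k}(\Sigma_C)$, where $K/k$ is finite separable and $C$ is an octonion $K$-algebra. We call it \emph{exceptional} if moreover $C$ is a division algebra. Exceptional varieties exist only over imperfect fields of characteristic two.

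\medskip
\noindent\textbf{Rational points and rationality.}
A \emph{contraction} of $X$ is a morphism $\pi:X\to Z$ of projective varieties with $\pi_*\cO_X=\cO_Z$. A variety is \emph{uniformly rational} if it is covered by open subsets that are isomorphic to open subsets of an affine space.

\begin{theoremA}[proved in \S\ref{subsec:proofA}]\label{thm:A}
For a geometrically parabolic variety $X$ over any field $k$ of characteristic $p>0$, the following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $X$ has a $k$-rational point.
\item[{\rm (ii)}] For every contraction $X\to Z$ with $Z$ of Picard rank one, $Z$ has a $k$-rational point.
\item[{\rm (iii)}] $X$ is uniformly rational.
\item[{\rm (iv)}] $X$ is rational.
\end{enumerate}
If these conditions hold and $X$ has no contraction onto an exceptional variety, then $X$ has an open covering by affine spaces.
\end{theoremA}

For twisted parabolic varieties, condition (ii) answers the above question on rational points. When $p\geq5$, it can be read off from the Tits indices of $G$ over the fields $k^{1/p^m}$ (Corollary \ref{cor:tits}). We also deduce that over a perfect field, two twisted parabolic $G$-varieties with the same reduced geometric stabilizers are stably birational (Corollary \ref{cor:stable}). This settles the stable version of \cite[Question 6.8]{BMS}.

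The proof in \cite{BMS} maps $X$ onto a flag variety and uses the group to trivialize this map over the big cell. As we have no group, we work from the other end. We construct a contraction $X\to Y$ whose fibers are subvarieties of a homogeneous variety $Z$, and we study it through the resulting map from $Y$ to the Hilbert scheme of $Z$. A theorem of Raghunathan then replaces the big cell.

\medskip
\noindent\textbf{Affine spaces in characteristic two.}
The exceptional varieties do have to be excluded.

\begin{theoremA}[proved in \S\ref{subsec:proofB}]\label{thm:B}
Every exceptional variety is a uniformly rational parabolic variety which has no open subset isomorphic to an affine space.
\end{theoremA}

This gives the optimal hypothesis on the group in \cite[Theorem 5.14]{BMS}.

\begin{corollaryA}[proved in \S\ref{subsec:proofB}]\label{cor:C}
Let $G$ be a semisimple $k$-group. All parabolic $G$-varieties are covered by affine spaces if and only if $p\neq2$ or every $k$-simple factor of $G$ of type $G_2$ is isotropic.
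\end{corollaryA}

The variety $\Sigma_C$ is a hyperplane section of a Lagrangian Grassmannian, that is, a Mukai fivefold of genus $9$. In characteristic zero, Kuznetsov and Prokhorov \cite{KP} proved that such a fivefold is rational if it has a rational point, by relating it to a quadric. Our Lemma \ref{lem:chart} is an explicit form of that construction. The closest analogue of Theorem \ref{thm:B} that we know is due to Dubouloz and Kishimoto \cite{DK}, who determined the forms of the quintic del Pezzo threefold that contain $\bA^3$.

\smallskip

We do not decide whether a variety with a non-trivial contraction onto an exceptional variety can contain an open affine space. Among the parabolic varieties of absolutely simple groups, this leaves open only a series of $\bP^1$-bundles over $\Sigma_C$.

\medskip
\noindent\textbf{Outline.}
Section \ref{sec:prelim} collects the known results that we use. Section \ref{sec:oct} describes the octonionic varieties. Theorem \ref{thm:A} and its applications are in Section \ref{sec:rat}, and Theorem \ref{thm:B} is in Section \ref{sec:aff}. Section \ref{sec:ex} contains two examples.

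\medskip
\noindent\textbf{Notation and conventions.}
Varieties are geometrically integral, and subgroups and stabilizers are meant as schemes. We fix closures $k\subset k^\sep\subset\bar k$, set $\Gamma:=\operatorname{Aut}(\bar k/k)$, and write $X^\sep$ and $\bar X$ for the base changes of $X$. The $m$-th relative Frobenius morphism is $\Fr^m:X\to X^{(m)}$. For a group $G$, its kernel is ${}_mG$. We denote by $\Aut^0_X$ the neutral component of the automorphism group scheme of a projective variety $X$. Its formation commutes with field extensions and with products, and by Blanchard's lemma it acts on the target of every contraction of $X$ \cite[\S7.2]{Br}.

\section{Geometrically parabolic varieties}\label{sec:prelim}

\subsection{Parabolic subgroups and their levels}\label{subsec:class}
Let $G$ be a simply connected semisimple $\bar k$-group, $T\subset B$ a maximal torus and a Borel subgroup, and $\Delta$ the set of simple roots. For $I\subset\Delta$, let $P^I\supset B$ be the smooth parabolic whose Levi subgroup has simple roots $\Delta\setminus I$. Consider a subgroup $P\supset B$, with $P_\red=P^S$. For $\alpha\in S$, let $Q^\alpha$ be the subgroup generated by $P$ and $P^\alpha$. For $I\subset S$, set $Q^I:=\bigcap_{\alpha\in I}Q^\alpha$, with $Q^\emptyset:=G$.

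We recall the classification from \cite{We,Ma1,Ma2}; see also \cite[\S4]{BMS}. First, $P=Q^S$, and $P$ is the product of its intersections with the simple factors of $G$. Next, let $G$ be simple. It has a chain of normal infinitesimal subgroups
\[ 1={}_0G\subset{}_{1/2}G\subset{}_1G\subset{}_{3/2}G\subset\cdots, \]
where ${}_{m+1/2}G$ is the kernel of the very special isogeny followed by $\Fr^m$. These half-integral terms are present only if the Dynkin diagram has an edge of multiplicity $p$. For each $\alpha\in S$, one of the following holds:
\begin{itemize}
\item $Q^\alpha=N\cdot P^\alpha$ for a term $N$ of the chain.
\item $Q^\alpha$ is \emph{exotic}: $p=2$, the group $G$ is of type $G_2$, the root $\alpha$ is the short simple root $\alpha_1$, and $Q^\alpha=(\Fr^m)^{-1}(\cQ_i)$ with $m\geq0$ and $i\in\{1,2\}$.
\end{itemize}
Here $P^{\alpha_1}\subsetneq\cQ_i\subsetneq{}_1G\cdot P^{\alpha_1}$, the scheme $\cQ_i/P^{\alpha_1}$ has length $2^i$, and $\Lie\cQ_i$ has codimension $5-i$ in $\Lie G$. The variety $G/\cQ_1$ is the projective space $\bP^5$ of the simple six-dimensional module.

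We define the \emph{level} of $\alpha\in S$ to be $m$ if $Q^\alpha={}_mG\cdot P^\alpha$, and $m+\frac12$ if ${}_mG\cdot P^\alpha\subsetneq Q^\alpha\subsetneq{}_{m+1}G\cdot P^\alpha$, where $m$ is an integer. It depends only on the $G$-variety $G/Q^\alpha$.

\subsection{Contractions}\label{subsec:contr}
Let $X$ be geometrically parabolic. The group $(\Aut^0_{\bar X})_\red$ is semisimple by \cite[Theorem 3.1]{BMS}, since $\bar X$ is rational. Let $G$ be its simply connected cover, and write $\bar X=G/P$ as above.

The contractions of $\bar X$ are the maps $G/P\to G/Q^I$ with $I\subset S$. The pull-backs $L_\alpha$ of the ample generators of the groups $\Pic(G/Q^\alpha)$ form the canonical basis of $\Pic(\bar X)$, which generates the effective cone \cite[Proposition 3.3 and \S4.5]{BMS}. Hence $\Gamma$ permutes the $L_\alpha$, and so acts on $S$. This action preserves levels, because $\Gamma$ acts semilinearly and compatibly on $\bar X$ and on $G$.

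If $I\subset S$ is $\Gamma$-stable, then a positive power of $\bigotimes_{\alpha\in I}L_\alpha$ comes from a line bundle on $X$ \cite[Lemma 3.7]{BMS}. Its section ring defines a contraction $X\to X_I$ with $\bar X_I=G/Q^I$. All contractions of $X$ arise in this way. The variety $X_I$ is geometrically parabolic, and its Picard rank is the number of $\Gamma$-orbits in $I$.

\subsection{Flag varieties and torsors}\label{subsec:facts}
We will use three further results.

\begin{enumerate}
\item[(F1)] \cite[Th\'eor\`eme 1]{De} Let $Z$ be a flag variety of positive dimension of a simple $\bar k$-group $G$. Then $\Aut^0_Z$ is a smooth adjoint simple group, acting on $Z$ with smooth stabilizers. It is the adjoint group of $G$, except in three cases: $\bP^{2n-1}$ in type $C_n$, the variety of maximal totally singular subspaces in type $B_n$, and the five-dimensional quadric in type $G_2$. It is then of type $A_{2n-1}$, $D_{n+1}$ and $B_3$ respectively.

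\item[(F2)] \cite[3.18, 4.13, 6.25]{BT} Let $H$ be a semisimple $k$-group. Its minimal smooth parabolic $k$-subgroups are conjugate under $H(k)$. If $R$ is a smooth parabolic $k$-subgroup, then the big cell of $H/R$ is an affine space over which $H\to H/R$ has a section, and its $H(k)$-translates cover $H/R$.

\item[(F3)] \cite{Ra}, \cite[Theorem 2.4]{AHW} Let $A$ be a semisimple $k$-group whose $k$-simple factors are all isotropic. Then every Zariski locally trivial $A$-torsor over $\bA^n_k$ is trivial.
\end{enumerate}

\section{Octonionic varieties}\label{sec:oct}

In this section $p=2$.

\subsection{Construction and automorphisms}
Let $C$ be an octonion $k$-algebra with norm $n$, and let $b$ be the polar form of $n$. The group $G:=\Aut(C)$ is of type $G_2$, and every absolutely simple $k$-group of this type is of that form \cite[Theorem 25.14]{KMRT}. If $n$ is isotropic, then $C$ and $G$ are split. Otherwise $C$ is a division algebra and $G$ is anisotropic.

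The subspace $C_0:=1^\perp$ contains $1$. For $x,y\in C_0$ we have
\begin{equation}\label{eqn:oct}
x^2=n(x),\qquad xy+yx=b(x,y).
\end{equation}
The form $b$ induces a symplectic form on the six-dimensional space $V:=C_0/k1$. The weights of $\bar V$ for a maximal torus $T\subset\bar G$ are the short roots $\pm\epsilon_1,\pm\epsilon_2,\pm\epsilon_3$, where $\epsilon_1+\epsilon_2+\epsilon_3=0$. In particular $\bar V$ is simple. A complete $\bar G$-orbit is either a point or of dimension at least $5$, so $\bar G$ acts transitively on $\bP(\bar V)$.

Let $\Lambda$ be the variety of Lagrangian subspaces of $V$, with tautological bundle $\cW$ and with $\cO(1):=\det\cW^*$. It has dimension $6$ and degree $16$. The trilinear form
\[ \omega(x,y,z):=b(xy,z) \]
is alternating on $C_0$, by \eqref{eqn:oct} and the identity $b(xy,y)=n(y)b(x,1)$. Let $\widetilde W\subset C_0$ be the preimage of a Lagrangian subspace $W$. As $\omega(1,\cdot,\cdot)=b$ vanishes on $\widetilde W$, the form $\omega$ descends from $\widetilde W$ to $W$. This defines a $G$-invariant section of $\cO(1)$, again denoted by $\omega$. It is non-zero: weight vectors $v_1,v_2,v_3$ of weights $\epsilon_1,\epsilon_2,\epsilon_3$ span a Lagrangian subspace, and in Zorn's model $v_1v_2$ is a non-zero vector of weight $-\epsilon_3$.

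\begin{definition}
Let $\Sigma=\Sigma_C\subset\Lambda$ be the zero scheme of $\omega$. We set $L:=\cO(1)|_\Sigma$ and $M:=H^0(\Sigma,L)$.
\end{definition}

Over $\bar k$, this variety and its automorphism group scheme were studied by Maccan \cite[\S2.6]{Ma1}, \cite[\S5]{Ma3}. We include short proofs of what we need.

\begin{lemma}\label{lem:sigma}
\begin{enumerate}
\item[{\rm (i)}] We have $\bar\Sigma\simeq\bar G/\cQ_2$ and $\Pic(\bar\Sigma)=\bZ L$. The weights of $\bar M$ are $0$, $\pm\epsilon_i$ and $\pm2\epsilon_i$, each with multiplicity one.
\item[{\rm (ii)}] We have $\Aut^0_\Sigma=G$.
\item[{\rm (iii)}] $\Sigma$ has a $k$-rational point.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) and (ii) we may assume that $k=\bar k$.

(i) The divisor $\Sigma$ is integral, since $\cO(1)$ generates $\Pic(\Lambda)$. It contains a closed orbit, which is not a point because $V$ is simple. So $\Sigma$ is homogeneous of dimension $5$, and hence has Picard rank one. As $L^5=16$, the class $L$ is a generator. The quadric, $\bP^5$ and $G/P^{\alpha_2}$ have degrees $2$, $1$ and $18$. By \S\ref{subsec:class}, the stabilizer is therefore $(\Fr^m)^{-1}(\cQ_2)$ for some $m$.

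The $\Sp_6$-module $H^0(\Lambda,\cO(1))$ has the fourteen weights $\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3$ and $\pm\epsilon_i$. Its quotient by $k\omega$ is $M$, since $H^1(\Lambda,\cO)=0$. This gives the weights of $M$. They include $0$ and $\epsilon_1$, so ${}_1T$ acts non-trivially on $\bP(M)$, and hence on $\Sigma$. Thus $m=0$.

(ii) The tangent bundle $\cT_\Lambda$ is the bundle of symmetric bilinear forms on $\cW$. Since $p=2$ and $(\wedge^2\cW^*)(-1)=\cW$, we have exact sequences
\begin{gather*}
0\to\cW\to\cT_\Lambda(-1)\to(\Fr^*\cW^*)(-1)\to0,\\
0\to(\Fr^*\cW^*)(-1)\to(\Sym^2\cW^*)(-1)\to\cW\to0.
\end{gather*}
The bundles $\cW$ and $(\Sym^2\cW^*)(-1)$ are the derived direct images of the line bundles of weights $(0,0,-1)$ and $(1,-1,-1)$ on the full flag variety of $\Sp_6$. These have degree $-1$ on the fibers of the $\bP^1$-bundle attached to the long simple root, so they have no cohomology. Hence $\cT_\Lambda(-1)$ has none, and $H^0(\Sigma,\cT_\Lambda|_\Sigma)=H^0(\Lambda,\cT_\Lambda)$. This space has dimension $21$ by (F1), and $H^0(\Sigma,\cT_\Sigma)$ is the kernel of the $G$-equivariant map $H^0(\Lambda,\cT_\Lambda)\to M$ given by differentiating $\omega$.

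Identify the Lagrangian subspaces transverse to $\langle v_1,v_2,v_3\rangle$ with symmetric matrices $s=(s_{ij})$, equivariantly for $T$. Since $\omega$ has weight $0$, it reads $c+c'\det s$, and $cc'\neq0$ because $\Sigma$ is smooth. The vector field $\partial/\partial s_{11}$ and the Euler field extend to $\Lambda$. Their images in $M$ are $c'(s_{22}s_{33}+s_{23}^2)$ and $c'\det s$. These are non-zero; the first has non-zero weight and the second has weight $0$. By Weyl symmetry, the image has dimension at least $7$. Thus $h^0(\Sigma,\cT_\Sigma)\leq14$. As $G$ acts faithfully by (i), we get $\Aut^0_\Sigma=G$.

(iii) The Lagrangian subspaces containing a given isotropic plane of $V$ form a line in $\Lambda$, and this line has a $k$-rational point on the hyperplane section $\Sigma$.
\end{proof}

\begin{lemma}\label{lem:forms}
Let $Z$ be a $k$-variety of Picard rank one such that $\bar Z$ is a product of copies of $\bar\Sigma$. Then $Z$ is octonionic.
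\end{lemma}

\begin{proof}
By Lemma \ref{lem:sigma}, the group $H:=\Aut^0_Z$ is semisimple. Its geometric simple factors are of type $G_2$ and are permuted transitively by $\Gamma$. So $H=\rR_{K/k}(\Aut(C'))$ for some finite separable $K/k$ and some octonion $K$-algebra $C'$. Now $Z$ and $\rR_{K/k}(\Sigma_{C'})$ are twisted parabolic $H$-varieties with the same geometric stabilizers. They are isomorphic by \cite[Corollary 6.4]{BMS}.
\end{proof}

\subsection{Rationality}
For a point $W_0$ of $\Sigma$, let $U(W_0)\subset\Sigma$ be the open set of subspaces transverse to $W_0$.

\begin{lemma}\label{lem:chart}
Assume that $C$ is a division algebra, and let $W_0\in\Sigma(k)$. Then
\[ U(W_0)\simeq\{uv=g(z_1,z_2,z_3,z_4)\}\subset\bA^6, \]
where $g$ is a polynomial of degree $2$ whose quadratic part $z_1^2+\alpha z_2^2+\beta z_3^2+\alpha\beta z_4^2$ is anisotropic. In particular, $\Sigma$ has an open subset isomorphic to $\bG_m\times\bA^4$.
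\end{lemma}

\begin{proof}
The subspace $\widetilde W_0$ is its own orthogonal in $C$, so the vanishing of $\omega$ on it means that it is a subalgebra. It is commutative by \eqref{eqn:oct}. Choose $e_1\in\widetilde W_0\setminus k$ and $e_2\in\widetilde W_0\setminus k(e_1)$. These generate an associative subalgebra, which is a field of degree $4$ and hence equals $\widetilde W_0$. Put $e_3:=e_1e_2$, $\alpha:=e_1^2$ and $\beta:=e_2^2$. Then
\[ e_2e_3=\beta e_1,\qquad e_3e_1=\alpha e_2,\qquad e_1e_2=e_3. \]
In the basis $1,e_1,e_2,e_3$, the anisotropic form $n$ reads $z_1^2+\alpha z_2^2+\beta z_3^2+\alpha\beta z_4^2$.

Choose pairwise orthogonal $f_1,f_2,f_3\in C_0$ with $b(e_i,f_j)=\delta_{ij}$. The Lagrangian subspaces transverse to $W_0$ are spanned by the vectors $f_i+\sum_js_{ij}e_j$, where $s$ is a symmetric matrix. The value of $\omega$ on these three vectors is a polynomial in $s$. Its cubic part $\omega(e_1,e_2,e_3)\det s$ is zero. Its quadratic part is $\sum_{i,j}b(e_{j+1}e_{j+2},f_i)\,s^\#_{ij}$, where indices are taken modulo $3$ and the $s^\#_{ij}$ are the cofactors. This equals
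\[ \beta s^\#_{11}+\alpha s^\#_{22}+s^\#_{33}
=(s_{11}+\beta s_{33})(s_{22}+\alpha s_{33})+s_{12}^2+\alpha s_{13}^2+\beta s_{23}^2+\alpha\beta s_{33}^2. \]
Take $z:=(s_{12},s_{13},s_{23},s_{33})$. For $u$ and $v$, take the two factors on the right, translated by constants so as to remove the terms that are linear in them. For the last assertion, take the open set $u\neq0$.
\end{proof}

\begin{proposition}\label{prop:oct}
Every octonionic variety $Z$ is a uniformly rational parabolic variety. If $Z$ is not exceptional, then it is covered by affine spaces.
\end{proposition}

\begin{proof}
Write $Z=\rR_{K/k}(\Sigma_C)$, where $C$ is now a $K$-algebra. It is homogeneous under $H:=\rR_{K/k}(\Aut(C))$ and has a $k$-rational point, by Lemma \ref{lem:sigma}.

If $C$ is split, then $H$ has a Borel $k$-subgroup $B$. It has a unique fixed point in $Z(k^\sep)$ \cite[Proposition 3.2]{BMS}, which is therefore $k$-rational. This gives a surjection $H/B\to Z$. The image of the big cell is the Weil restriction of the open Bruhat cell of $\Sigma_C$, so it is an open affine space. Its $H(k)$-translates cover $Z$ by (F2).

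If $C$ is a division algebra, then $k$ is infinite and $H(k)$ is dense in $H$. By Lemma \ref{lem:chart}, $Z$ contains $\rR_{K/k}(\bG_m\times\bA^4)$, which is open in an affine space. Its $H(k)$-translates cover $Z$.
\end{proof}

\section{Rational points and rationality over an arbitrary field}\label{sec:rat}

The characteristic $p>0$ is again arbitrary.

\subsection{A contraction and its fibers}

\begin{lemma}\label{lem:stab}
Let $Z$ be a flag variety of a semisimple $\bar k$-group $H$, and let $F\subset Z$ be a closed orbit of a smooth parabolic subgroup. Then $F$ is a flag variety, and its stabilizer $R\subset H$ is a smooth parabolic subgroup.
\end{lemma}

\begin{proof}
Write $Z=H/P^I$ with base point $o$, and $F=P^J\cdot o$. Let $\Psi$ be the union of the connected components of $\Delta\setminus J$ that meet $I$. Let $\Psi'$ be the set of simple roots that are orthogonal to $\Psi$ and not in $I$. Then $F$ is the orbit of $o$ under the semisimple subgroup with simple roots $\Psi$. So $F$ is a flag variety, and the weights of its tangent space $\cT_oF$ are roots supported in $\Psi$. Moreover $R$ contains the smooth parabolic $R':=P^{\Delta\setminus(\Psi\cup\Psi')}$. It suffices to show that $\Lie R\subset\Lie R'$.

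Let $\gamma$ be a positive root, not supported in $\Psi$, such that $-\gamma$ is a weight of $\Lie R$. We must show that $-\gamma$ is a weight of $\Lie R'$. The Weyl group of $\Psi$ permutes the weights of both Lie algebras, as well as the positive roots not supported in $\Psi$. We may thus assume that $(\gamma,\alpha)\geq0$ for all $\alpha\in\Psi$.

Evaluation at $o$ sends $\Lie R$ into $\cT_oF$. Hence $-\gamma$ is a weight of $\Lie P^I$, that is, the support of $\gamma$ avoids $I$. If $\alpha\in\Psi$ is not in this support, then no neighbor of $\alpha$ is, because $(\gamma,\alpha)\geq0$. Each component of $\Psi$ meets $I$, so the support avoids $\Psi$ and all its neighbors. It is therefore contained in $\Psi'$.
\end{proof}

Let now $X$ be a geometrically parabolic variety of positive dimension, and keep the notation of \S\ref{subsec:contr}. Choose a $\Gamma$-orbit $\Omega\subset S$ of \emph{maximal level}, and set
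\[ J:=S\setminus\Omega,\qquad Y:=X_J,\qquad Z:=X_\Omega,\qquad H:=\Aut^0_Z. \]
Since $P=Q^J\cap Q^\Omega$, the map $X\to Y\times Z$ is a closed immersion. The contraction $\pi:X\to Y$ is flat by homogeneity, so it is a flat family of closed subschemes of $Z$. Smooth contractions over $\bar k$ are also studied in \cite[\S3]{Ma2}.

\begin{lemma}\label{lem:fiber}
The group $H$ is smooth and semisimple. If $F\subset\bar Z$ is the fiber of $\pi$ at a point of $Y(\bar k)$, then its stabilizer in $\bar H$ is a smooth parabolic subgroup. Moreover, one of the following holds:
\begin{enumerate}
\item[{\rm (a)}] $\bar Z$ is a flag variety of $\bar H$, and $F$ is a flag variety.
\item[{\rm (b)}] $Z$ is octonionic, and $F$ is a product of projective lines.
\item[{\rm (c)}] $Z$ is octonionic, and $F=\bar Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By homogeneity, we may take the fiber $F=Q^J/(Q^J\cap Q^\Omega)$ at the base point. Each of $\bar Z$, $F$ and $\bar H$ is a product indexed by the simple factors of $G$ that meet $\Omega$. As $\Gamma$ permutes these factors transitively, they all fall under the same case below. In view of Lemma \ref{lem:forms}, we may therefore work over $\bar k$ with a simple group $G$.

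If the $Q^\beta$ with $\beta\in\Omega$ are not exotic, let $N$ be the term of the chain such that $Q^\beta=N\cdot P^\beta$ for all of them. Otherwise $\Omega=\{\alpha_1\}$ and $Q^{\alpha_1}=(\Fr^m)^{-1}(\cQ_i)$, and we let $N:={}_mG$. In both cases $G$ acts on $\bar Z$ through $G':=G/N$. Since the level of $\Omega$ is maximal, we have $Q^\alpha\subset N\cdot P^\alpha$ for all $\alpha\in J$. (In the exotic case, this uses that the level of the long simple root $\alpha_2$ is an integer.) So $Q^J$ and $P^J$ have the same image in $G'$. It follows that $F$ is reduced, and is the closed orbit of a smooth parabolic subgroup of $G'$.

The variety $\bar Z$ is a flag variety of $G'$, or $G'/\cQ_1=\bP^5$, or $G'/\cQ_2$. Hence $\bar H$ is smooth and simple, by (F1) and Lemma \ref{lem:sigma}. If $J=\emptyset$, then $F=\bar Z$ and we are in case (a) or (c). Assume that $J\neq\emptyset$.

Suppose first that $\bar Z\neq G'/\cQ_2$. We claim that $F$ is a closed orbit of a smooth parabolic subgroup of $\bar H$. This is clear if $\bar H$ is the adjoint group of $G'$. In the three special cases of (F1), $F$ is respectively a linear subspace, the variety of maximal totally singular subspaces that contain a given totally singular subspace, and a line on the quadric. In the second case, $F$ has the same description when $\bar Z$ is viewed as a spinor variety of type $D_{n+1}$. For $\bar Z=G'/\cQ_1$, the fiber $F$ is a line. The claim holds in all four cases, and Lemma \ref{lem:stab} puts us in case (a).

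Suppose finally that $\bar Z=G'/\cQ_2$. Then $\bar H=G'$ and $F=P^{\alpha_2}\cdot o\simeq\bP^1$. By \S\ref{subsec:class}, the stabilizer of $F$ is ${}_jG'\cdot P^{\alpha_2}$ for some integer $j$. If $j\geq1$, then the three-dimensional space $\Lie G'/\Lie\cQ_2$ embeds in $\cT_oF$, which is absurd. So the stabilizer is smooth, and we are in case (b).
\end{proof}

\begin{theorem}\label{thm:fibration}
Assume that $Y$ and $Z$ have $k$-rational points. Then either $Z$ is octonionic and $X=Y\times Z$, or $\pi:X\to Y$ is a Zariski locally trivial fibration whose fiber is a flag variety over $k$. In the latter case, $\pi$ is trivial over every open subset of $Y$ that is isomorphic to an affine space.
\end{theorem}

\begin{proof}
In case (c) of Lemma \ref{lem:fiber} we have $X=Y\times Z$, so assume (a) or (b). Let $F\subset Z$ be the fiber at a point of $Y(k)$. Its stabilizer $R\subset H$ is a smooth parabolic $k$-subgroup.

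We first show that $F$ has a $k$-rational point. Choose a minimal smooth parabolic $k$-subgroup $R_0\subset R$. It fixes some $z\in Z(k)$. In case (a), this follows from (F2), since $Z(k)\neq\emptyset$. In case (b), we have $R\neq H$. So the octonion algebra is split, $R_0$ is a Borel subgroup, and $z$ exists as in the proof of Proposition \ref{prop:oct}. Now a Borel subgroup of $\bar R_0$ has a fixed point in $F(\bar k)$, and only one in $Z(\bar k)$. Hence $z\in F(k)$.

By (F1), the group $A:=\Aut^0_F$ is semisimple, and the stabilizer of $z$ in $A$ is a smooth parabolic $k$-subgroup. Thus $F$ is a flag variety over $k$. This stabilizer contains no $k$-simple factor of $A$, so all these factors are isotropic.

The flat family $\pi$ defines a morphism $c:Y\to\Hilb_Z$ to the Hilbert scheme. The orbit map of the point $[F]$ identifies $H/R$ with a closed subscheme of $\Hilb_Z$, over which the universal family is $H\times^RF$. The geometric fibers of $\pi$ are translates of each other under $G(\bar k)$, hence under $H(\bar k)$. Since $Y$ is reduced, $c$ factors through $H/R$. Therefore
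\[ X\simeq Y\times_{H/R}(H\times^RF). \]
The $R$-torsor $H\to H/R$ is Zariski locally trivial by (F2), and the connected group $R$ acts on $F$ through $A$. So $\pi$ is the bundle with fiber $F$ associated with a Zariski locally trivial $A$-torsor over $Y$. The last assertion follows from (F3).
\end{proof}

\subsection{The rationality theorem}\label{subsec:proofA}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The implications (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(iv) are trivial, and (iv)$\Rightarrow$(i) is the Lang--Nishimura lemma.

Assume (ii). We prove (iii) and the last assertion by induction on $\dim X$, the case of a point being clear. Take $Y$ and $Z$ as above. As $Z$ has Picard rank one, it has a $k$-rational point. Every contraction of $Y$ gives a contraction of $X$, so $Y$ satisfies (ii). By induction $Y$ is uniformly rational, and in particular it has a $k$-rational point. Thus Theorem \ref{thm:fibration} applies. In both of its cases, $\pi$ is Zariski locally trivial with a uniformly rational fiber, by Proposition \ref{prop:oct} and (F2). This proves (iii).

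Suppose moreover that $X$ has no contraction onto an exceptional variety. Then $Y$ has none, so $Y$ is covered by affine spaces, and $\pi$ is trivial over each of them. The fiber is a flag variety or a non-exceptional octonionic variety, so it is covered by affine spaces as well. Hence so is $X$.
\end{proof}

\subsection{Applications to twisted parabolic varieties}
Let $G$ now be a semisimple $k$-group.

\begin{corollary}\label{cor:tits}
Assume that $p\geq5$ or that $G$ is simply laced. Let $X$ be a twisted parabolic $G$-variety, with geometric stabilizer $\bigcap_{\alpha\in S}{}_{m_\alpha}\bar G\cdot P^\alpha$. Then $X$ has a $k$-rational point if and only if each $\alpha\in S$ is a distinguished (circled) vertex of the Tits index of $G$ over $k^{1/p^{m_\alpha}}$.
\end{corollary}

\begin{proof}
For a $\Gamma$-orbit $\Omega\subset S$, let $m$ be the common value of the $m_\alpha$ on $\Omega$, and let $Y_\Omega$ be the variety of smooth parabolic subgroups of $G$ of the type of $P^\Omega$. Then $X_\Omega=Y_\Omega^{(m)}$ by \cite[Theorem 6.10]{BMS} and its proof. We have $Y_\Omega^{(m)}(k)=Y_\Omega(k^{1/p^m})$, and this set is non-empty exactly when $\Omega$ is distinguished over $k^{1/p^m}$. Now apply Theorem \ref{thm:A}.
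\end{proof}

\begin{corollary}\label{cor:stable}
Assume that $k$ is perfect. Let $X$ and $X'$ be twisted parabolic $G$-varieties of dimension $d$ whose reduced geometric stabilizers are conjugate. Then $X\times\bP^d$ and $X'\times\bP^d$ are birational.
\end{corollary}

\begin{proof}
Let $\widehat X$ be the twisted flag variety with these reduced stabilizers. For large $m$, there are morphisms $\widehat X\to X\to\widehat X^{(m)}$, and likewise for $X'$ \cite[Remark 6.6]{BMS}. We claim that $\widehat X^{(m)}\simeq\widehat X$ if $m$ is sufficiently divisible.

To see this, we use the familiar reduction of a cocycle to a finite subgroup of the normalizer of a torus; compare \cite{CGR}. We may take $G$ adjoint. Let $T_0\subset P_0\subset G_0$ be split models over $\bF_p$ of a maximal torus, the reduced stabilizer and the group. Let $N$ be the group of automorphisms of $G_0$ that preserve $T_0$ and the conjugacy class of $P_0$; it is an extension of a finite constant group by $T_0$. Since $G$ has a maximal $k$-torus, $\widehat X$ is the twist of $G_0/P_0$ by a cocycle $c:\Gamma\to N(\bar k)$. We have
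\[ N(\bar k)/T_0(\bar\bF_p)=E\rtimes\big(N(\bar\bF_p)/T_0(\bar\bF_p)\big),\qquad E:=T_0(\bar k)/T_0(\bar\bF_p). \]
The group $E$ is a $\bQ$-vector space, so all its twists have trivial $H^1$. We may therefore replace $c$ with a cohomologous cocycle having values in $N(\bar\bF_p)$. It takes finitely many values, so $\Fr^m\circ c=c$ for sufficiently divisible $m$. As $\widehat X^{(m)}$ is the twist by $\Fr^m\circ c$, the claim follows.

We thus have morphisms $X\to X'$ and $X'\to X$. By Theorem \ref{thm:A} over the fields $k(X)$ and $k(X')$, the product $X\times X'$ is birational both to $X\times\bP^d$ and to $\bP^d\times X'$.
\end{proof}

\section{Affine spaces in characteristic two}\label{sec:aff}

We return to the notation of Section \ref{sec:oct}, and assume that $C$ is a \emph{division algebra}. The main step towards Theorem \ref{thm:B} is the following.

\begin{proposition}\label{prop:factor}
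Let $D\subset\Sigma$ be the divisor of a non-zero $h\in M$, and let $U:=\Sigma\setminus D$. Then there is no variety $U'$ such that $U\times U'$ is isomorphic to an affine space.
\end{proposition}

Until the end of \S\ref{subsec:chow}, we suppose on the contrary that $U\times U'\simeq\bA^N$. Then $U$ is a retract of $\bA^N$, so
\begin{equation}\label{eqn:chow}
\CH^i(U)=\CH^i(U^\sep)=0\qquad(i>0).
\end{equation}
By counting points, we will show that $\bar U=U(W_0)$ for some $W_0\in\Sigma(\bar k)$. The vanishing of $\CH^2$ will force $W_0$ to be $k$-rational, and then $\CH^4$ cannot vanish.

\subsection{Hyperplane sections as pencils of quadrics}
Let $q:=n|_{C_0}$, and let $\widehat\Sigma\subset\bP(C_0)$ be the smooth quadric $q=0$. The argument of Lemma \ref{lem:sigma}(i) shows that it is homogeneous under $G$, with geometric stabilizer $P^{\alpha_1}$. By \cite[Remark 6.6]{BMS}, its Frobenius morphism factors as
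\[ \widehat\Sigma\stackrel{\rho}{\longrightarrow}\Sigma\longrightarrow\widehat\Sigma^{(1)}, \]
where $\rho$ is finite, purely inseparable and of degree $4$. Comparing degrees gives $\rho^*L=\cO(2)$. So the second map pulls $\cO(1)$ back to $L$, and we get inclusions of $G$-modules over $k$
\[ M_0\subset M\subset\Sym^2(C_0^*)/kq, \]
where $M_0$ is spanned by the squares of linear forms. By Lemma \ref{lem:sigma}(i), the module $M/M_0$ has the same weights as the absolutely simple module $V$. Hence $M/M_0\simeq V$ over $k$.

Over $\bar k$, choose coordinates $x_0,x_{\pm1},x_{\pm2},x_{\pm3}$ of weights $0,\pm\epsilon_1,\pm\epsilon_2,\pm\epsilon_3$ such that
\[ q=x_0^2+x_1x_{-1}+x_2x_{-2}+x_3x_{-3}. \]
Then $\bar M$ is spanned by $\bar M_0$ and by six weight vectors
\begin{equation}\label{eqn:hi}
h_{\pm i}=a_{\pm i}\,x_0x_{\pm i}+b_{\pm i}\,x_{\mp j}x_{\mp l},\qquad\{i,j,l\}=\{1,2,3\}.
\end{equation}
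All the coefficients $a_{\pm i}$ and $b_{\pm i}$ are non-zero. Indeed, $L$ generates $\Pic(\bar\Sigma)$ and $\rho$ is a universal homeomorphism, so every non-zero element of $\bar M$ has an irreducible zero set in the quadric.

We lift $h$ to a quadratic form on $C_0$, defined over $k$ and still denoted by $h$. Call a quadratic form \emph{even} if it vanishes on the radical of its polar form.

\begin{lemma}\label{lem:count}
No non-zero member of the pencil $\bar kq+\bar kh$ is even.
\end{lemma}

\begin{proof}
Suppose that some member is even. Let $\widehat U\subset\bP^6$ be given by $q=0$ and $h\neq0$. We have a finite, surjective and purely inseparable morphism $\widehat U\times U'\to\bA^N$. We spread out over a finitely generated subring of $\bar k$ and specialize. We may then assume that all these data are defined over a finite field $\bF$ with $s$ elements, that $q$ is non-degenerate, and that $h$ is not a multiple of $q$.

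Even forms in seven variables are degenerate, so the pencil has finitely many even members up to scalars. After enlarging $\bF$, each of them has the form $y_1y_2+\cdots+y_{2r-1}y_{2r}$ over $\bF$, and so has $s^6+(s-1)s^{6-r}$ zeros in $\bF^7$. Any other member has the form $y_0^2+f(y_1,\ldots,y_6)$, and has exactly $s^6$ zeros.

The integer $\#\widehat U(\bF)$ divides $s^N$, so it is a power of $2$. It is also $s^5+O(s^4)$. Hence it equals $s^5$ once $\bF$ is large enough. The number of common zeros of $q$ and $h$ in $\bF^7$ is then $s^6-(s-1)s^5=s^5$. Every other vector is a zero of exactly one of the $s+1$ members of the pencil. So the numbers of zeros of these members add up to
\[ (s+1)s^5+(s^7-s^5)=(s+1)s^6. \]
This is impossible, as each has at least $s^6$ zeros and one has more.
\end{proof}

\begin{lemma}\label{lem:schubert}
For a suitable choice of $T$ and of the coordinates, we have $h=x_1^2$ in $\bar M$, up to a scalar.
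\end{lemma}

\begin{proof}
Suppose that $h\notin M_0$. As $\bar G$ is transitive on $\bP(\bar M/\bar M_0)$, we may assume that the pencil is spanned over $\bar k$ by $q$ and $h':=h_1+\ell^2$, for a linear form $\ell$. The polar form of $\lambda q+\mu h'$ is
\[ x_1\wedge(\lambda x_{-1}+\mu a_1x_0)+x_{-2}\wedge(\lambda x_2+\mu b_1x_{-3})+\lambda\,x_3\wedge x_{-3}. \]
It has rank $6$ if $\lambda\neq0$. In that case $\lambda q+\mu h'$ is non-degenerate, by Lemma \ref{lem:count}. So $h'$ is the only degenerate member, up to scalars.

The half-discriminant of $\tau q+h$ is a polynomial of degree $7$ in $k[\tau]$, whose roots give the degenerate members. It is therefore a multiple of $(\tau-\tau_0)^7$, where $\tau_0q+h$ is proportional to $h'$. The coefficient of $\tau^6$ shows that $\tau_0\in k$. Hence the radical of the polar form of $h'$ is defined over $k$. This radical is the three-dimensional subspace $x_0=x_1=x_{-2}=x_{-3}=0$, on which $q$ vanishes. But $q$ is anisotropic, a contradiction.

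Thus $h=\ell^2$ in $\bar M$ for a linear form $\ell$. If $\ell(1)\neq0$, then $q+\ell(1)^{-2}\ell^2$ is even. So $\ell(1)=0$, that is, $\ell\in\bar V^*$. We conclude because $\bar G$ is transitive on $\bP(\bar V^*)$.
\end{proof}

\subsection{Chow groups of the complement}\label{subsec:chow}
Choose a Borel subgroup $B\supset T$ of $\bar G$ for which $\epsilon_1$ is the highest short root. The positive short roots are $\epsilon_1,-\epsilon_2,-\epsilon_3$. Let $W_0\subset\bar V$ be the sum of their weight spaces. It is a $B$-stable Lagrangian subspace, and it lies on $\bar\Sigma$ because the sum of its weights is non-zero.

The $B$-orbits in $\bar\Sigma$ are affine spaces, one in each dimension from $0$ to $5$. The line $\bar kx_1$ is stable under $P^{\alpha_1}$, and hence so is $\bar D$. Since $\bar\Sigma$ has only one $B$-stable prime divisor, we have $\bar U=U(W_0)$.

\begin{lemma}\label{lem:rational}
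The subspace $W_0$ is defined over $k$.
\end{lemma}

\begin{proof}
We first describe the class group of $\bar D$. The reflection in $\alpha_2$ exchanges the $T$-fixed points of the $B$-orbits of dimensions $3$ and $4$. So these two orbits form a single $P^{\alpha_1}$-orbit $D^\circ\subset\bar D$, whose complement has dimension $2$. As $\bar D$ is a reduced Cartier divisor in a smooth variety, it is normal. The group $\Cl(\bar D)$ is generated by the closure of the three-dimensional $B$-orbit, whose complement is $\bA^4$. In particular, a divisor class on $\bar D$ is determined by its degree with respect to $L$.

The dimension of $W\cap W_0$ is constant for $W\in D^\circ$. It equals $1$, since the locus in $\bar\Lambda$ where it is at least $2$ has dimension $3$. So $\cL:=\cW\cap W_0$ is a $B$-linearized line bundle on $D^\circ$. The symplectic form puts $\cW/\cL$ and $W_0/\cL$ in duality. Taking determinants gives $\cL^{-2}\simeq L$.

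Let $E:=H^0(D^\circ,\cL^{-1})$. The natural map $W_0^*\to E$ is injective. Otherwise every $W\in D^\circ$ would meet a fixed plane of $\bar V$ non-trivially. But by transitivity on $\bP(\bar V)$, the $W\in\bar\Sigma$ containing a given line form a surface, so those meeting a given plane form a set of dimension at most $3$. Thus $\dim E\geq3$.

Next we compute $E$. The reduced preimage $\widehat D$ of $\bar D$ under $\rho$ has homogeneous coordinate ring
\[ A=\bar k[x_0,x_{-1},x_{\pm2},x_{\pm3}]/(x_0^2+x_2x_{-2}+x_3x_{-3}). \]
It is a cone over a smooth quadric threefold, so it is normal with class group $\bZ$. As $\cL^{-2}$ pulls back to $\cO(2)$, the bundle $\cL^{-1}$ pulls back to $\cO(1)$, outside a subset of codimension $2$. This embeds $E$ in $A_1$, equivariantly for $T$ up to a character. So $E$ is spanned by at least three of the six variables. The product of any two of them lies in the image of the injection
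\[ H^0(D^\circ,L)=H^0(\bar D,L)=\bar M/\bar kh\longrightarrow A_2, \]
where we used that $H^1(\bar\Sigma,\cO)=0$. By \eqref{eqn:hi}, the only products of two distinct variables in this image are $x_{-2}x_{-3}$, $x_0x_{-2}$ and $x_0x_{-3}$. They come from $h_1$, $h_{-2}$ and $h_{-3}$. Hence $E=\langle x_0,x_{-2},x_{-3}\rangle$, and the image of the multiplication map
\begin{equation}\label{eqn:mult}
E\otimes E\longrightarrow\bar M/\bar kh\longrightarrow\bar M/\bar M_0\simeq\bar V
\end{equation}
is the sum of the weight spaces of $\epsilon_1,-\epsilon_2,-\epsilon_3$, which is $W_0$.

It remains to descend \eqref{eqn:mult} to $k$. By \eqref{eqn:chow}, the class $c_2(\cW)\in\CH^2(\Sigma)$ is represented by a Weil divisor $D'$ on $D$. The exact sequence $0\to\cW\to V\otimes\cO\to\cW^*\to0$ gives $2c_2(\cW)=L^2$. So $2D'$ and $L|_D$ have the same degree, and $\cO(\bar D')$ restricts to $\cL^{-1}$ on $D^\circ$. The reflexive sheaves $\cO_D(2D')$ and $L|_D$ become isomorphic over $\bar k$, and hence are isomorphic over $k$. The multiplication map
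\[ H^0(D,\cO_D(D'))^{\otimes2}\longrightarrow H^0(D,L)=M/kh\longrightarrow M/M_0\simeq V \]
is defined over $k$, and its base change is \eqref{eqn:mult} up to a scalar. So its image is a $k$-form of $W_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:factor}]
By Lemmas \ref{lem:rational} and \ref{lem:chart}, we have $U\simeq\{uv=g(z)\}$. The elements $1,\alpha,\beta,\alpha\beta$ are linearly independent over $k^2$, and hence over $(k^\sep)^2$. So the quadratic part of $g$ stays anisotropic over $k^\sep$. We now work over that field.

The hypersurface $R:=\{g=0\}\subset\bA^4$ is smooth, because $U$ is smooth along $u=v=0$. It therefore has a rational point. The boundary of $R$ in $\bP^4$ has no rational point, so all its closed points have even degree. Thus the degree modulo $2$ defines a surjection $\CH_0(R)\to\bZ/2$.

The divisor $u=0$ in $U^\sep$ is $\bA^1\times R$, and its complement is $\bG_m\times\bA^4$. Localization for higher Chow groups \cite{Bl} gives an exact sequence
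\[ \CH^4(\bG_m\times\bA^4,1)\longrightarrow\CH^3(\bA^1\times R)\longrightarrow\CH^4(U^\sep). \]
By homotopy invariance, the first term is $\CH^4(\bG_m,1)$, which vanishes for dimension reasons. The second term is $\CH_0(R)\neq0$. Hence $\CH^4(U^\sep)\neq0$, contradicting \eqref{eqn:chow}.
\end{proof}

\subsection{Weil restrictions and the optimal hypothesis}\label{subsec:proofB}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $X=\rR_{K/k}(\Sigma_C)$ be exceptional, with $K\subset k^\sep$ of degree $d$. It is a uniformly rational parabolic variety by Proposition \ref{prop:oct}. Suppose that an open subset $U\subset X$ is an affine space.

The irreducible components of $X^\sep\setminus U^\sep$ are divisors, and their classes form a basis of $\Pic(X^\sep)=\bZ^d$. The group $\Gamma$ permutes this basis. Its invariants in $\bZ^d$ are generated by $(1,\ldots,1)$, so it permutes the basis transitively, and the $d$ classes add up to $(1,\ldots,1)$. They are non-zero and have non-negative coordinates, so they form the standard basis.

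Each component is therefore the pull-back of a divisor of class $L$ from one of the $d$ factors of $X^\sep$. By Galois descent, $U=\rR_{K/k}(\Sigma_C\setminus D)$ for a divisor $D$ of class $L$ defined over $K$. Then $\Sigma_C\setminus D$ is a direct factor of the affine space $U_K$. This contradicts Proposition \ref{prop:factor} over $K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
For $p\neq2$ there are no exceptional varieties, and Theorem \ref{thm:A} applies. Let $p=2$. An anisotropic $k$-simple factor of type $G_2$ has the form $\rR_{K/k}(\Aut(C))$ with $C$ a division algebra, and it is a quotient of $G$. Then $\rR_{K/k}(\Sigma_C)$ is a parabolic $G$-variety with no open affine space, by Theorem \ref{thm:B}.

Conversely, suppose that some parabolic $G$-variety is not covered by affine spaces. By Theorem \ref{thm:A}, it has a contraction onto an exceptional variety $Z$, which is homogeneous under $G$. Consider a factor $\bar\Sigma$ of $\bar Z$. Having Picard rank one, it is homogeneous under a single simple factor $G_1$ of $\bar G$. By Lemma \ref{lem:sigma}(ii), $G_1$ has rank at most $2$. It is of type $G_2$, since the flag varieties of types $A_1$, $A_2$ and $B_2$ have dimension at most $4$. The $k$-simple factor of $G$ that contains $G_1$ maps with finite kernel to the anisotropic group $\Aut^0_Z$, so it is anisotropic.
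\end{proof}

\section{Examples over imperfect fields}\label{sec:ex}

\begin{example}\label{ex:form}
We check that the variety $X_t$ of \eqref{eqn:form} is not homogeneous. Thus Theorem \ref{thm:A} goes beyond twisted parabolic varieties over every imperfect field.

The variety $X_t$ is a $\bP^1$-bundle over $\bP^3$, and $\bar X_t$ is homogeneous under $\Sp(\omega')$, where $\omega':=\omega_{t^{1/p}}$. Suppose that $X_t$ is homogeneous under a smooth $k$-group $G$. We may take $G$ semisimple and simply connected, by \cite[Theorem 3.1]{BMS}. By Blanchard's lemma, $G$ acts on $\bP^3$, hence linearly on $k^4$, and $G(\bar k)$ permutes the fibers of $(x,\ell)\mapsto\ell$. The images of these fibers in $\bP^3(\bar k)$ are the $\omega'$-isotropic lines. So $\bar G$ maps to $\Sp(\omega')$.

The image is semisimple and acts transitively on the four-dimensional variety of isotropic flags, so it is the whole group. The $\bar G$-invariant alternating forms are thus the multiples of $\omega'$. They form a line defined over $k$, which forces $t^{1/p}\in k$, a contradiction.
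\end{example}

\begin{example}
Let $k=\bF_2(s,t)$, and let $C$ be obtained from $\bF_4(s,t)$ by Cayley--Dickson doubling with parameters $s$ and $t$. Its norm is the orthogonal sum of the multiples of $x^2+xy+y^2$ by $1$, $s$, $t$ and $st$. It is anisotropic: over $\bF_2((s))((t))$, the values of the four summands at non-zero vectors have valuations in four distinct classes of $\bZ^2/2\bZ^2$. So $\Sigma_C$ is a rational parabolic fivefold over $\bF_2(s,t)$. It is covered by copies of $\bG_m\times\bA^4$, and it contains no open $\bA^5$.
\end{example}

\end{document}
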